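\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist{nosep}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rem}{\mathsf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fluct}{\mathrm{Fluct}_N}
\newcommand{\Mean}{\mathrm{Mean}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Gaussian fluctuations of two dimensional Coulomb gases]{A short proof of Gaussian fluctuations for two dimensional Coulomb gases}
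\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Lebl\'e and Serfaty for linear statistics of two-dimensional Coulomb gases. It covers every inverse temperature, macroscopic and mesoscopic test functions, and test functions that meet the boundary of the droplet.

Two elementary arguments replace the local laws and the expansion of the free energy. First, the conditional law of one particle and the maximum principle bound the electric potential by $O(\log N)$ on the whole plane. Second, exchanging the two axes of a small, almost round ellipse cannot lower the mean energy, and this forces the mean stress to be isotropic. One integration by parts then gives the theorem.
\end{abstract}

\maketitle
{\bf keywords:} Coulomb gas, central limit theorem, Gaussian free field, Ward identity, stress tensor.

\section{Introduction}
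\subsection{Presentation of the problem}
Fix $\beta>0$ and write $\g(x)=-\log|x|$. The two-dimensional Coulomb gas in a potential $V$ is the random configuration $X=(x_1,\dots,x_N)\in(\R^2)^N$ whose law $\PP_{N,\beta}$ has density proportional to $\exp(-\frac\beta2\HN(X))$, where
\[
\HN(X):=\sum_{i\neq j}\g(x_i-x_j)+N\sum_{i=1}^NV(x_i).
\]
For large $N$ the particles are distributed according to an equilibrium measure $\mu_0$, whose support $\Sigma$ is called the droplet. Lebl\'e and Serfaty \cite{LS18} proved that, for a regular test function $\xi$, the quantity
\[
\Fluct(\xi):=\sum_{i=1}^N\xi(x_i)-N\int\xi\,d\mu_0
\]
is asymptotically Gaussian, without any normalization. The purpose of this paper is to derive their theorem directly from classical potential theory and Schauder estimates.

\subsection{Notation}
The disc of center $x$ and radius $s$ is $B(x,s)$, and $\delta_x^{(s)}$ is the uniform probability density on it. We identify absolutely continuous measures with their densities, and $|A|$ is the area of $A$. The H\"older spaces are $C^{k,\alpha}$, and $[\psi]_{1/2}$ is the H\"older seminorm of exponent $\frac12$. We set
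\[
\D(\sigma,\sigma'):=\iint\g(x-y)\sigma(x)\sigma'(y)\,dx\,dy,\qquad \D(\sigma):=\D(\sigma,\sigma).
\]
We write $\xi^\Sigma$ for the bounded continuous function that equals $\xi$ on $\Sigma$ and is harmonic outside $\Sigma$. If $\xi$ is supported in $\Sigma$, then $\xi^\Sigma=\xi$. When $\partial\Sigma$ is regular, $\vec n$ is its outer normal and $\partial_n\xi^\Sigma$ is the normal derivative taken from outside.

\subsection{Assumptions}
\begin{description}
\item[(H1) - Regularity and growth] $V$ is locally $C^{3,1}$ and $\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$.
\end{description}
Under (H1) the following facts are classical \cite{ST,HM}. The functional $\D(\mu)+\int V d\mu$ has a unique minimizer $\mu_0$ among probability measures, its support $\Sigma$ is compact, and for some constant $c_0$,
\begin{equation}\label{equil}
\mu_0=\frac{\Delta V}{4\pi}\1_\Sigma,\qquad
\zeta:=\g*\mu_0+\frac V2-c_0\ \text{ is nonnegative and vanishes on }\Sigma.
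\end{equation}
Since $\mu_0$ is bounded, $\zeta$ is $C^1$, so $\nabla\zeta=0$ on $\Sigma$. By (H1), there is $c>0$ such that $\zeta(x)\geq c\log|x|$ for large $|x|$. Let $\omega:=\{\zeta=0\}$ be the coincidence set.
\begin{description}
\item[(H2) - Non-degeneracy] $\Delta V>0$ on $\omega$.
\item[(H3) - Regular boundary] $\Sigma=\omega$, and this set is bounded by finitely many disjoint closed $C^{2,1}$ curves with no singular point, so that it lies on one side of each.
\end{description}
We always assume (H1) and (H2). Assumption (H3) is used only in the boundary case.

\subsection{The central limit theorem}
\begin{theo}[Lebl\'e--Serfaty]\label{main}
Let $\xi\in C^{2,1}_c(\R^2)$ and consider the following cases.
\begin{description}
\item[Macroscopic interior case] $\xi$ is supported in $\Sigma$.
\item[Macroscopic boundary case] {\rm(H3)} holds, and every connected component $\Sigma_j$ of $\Sigma$ satisfies
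\begin{equation}\label{flux}
\int_{\partial\Sigma_j}\partial_n\xi^\Sigma=0.
\end{equation}
\end{description}
In both cases $\Fluct(\xi)$ converges in law to a Gaussian variable with mean and variance
\[
\Mean(\xi):=\frac1{2\pi}\Big(\frac1\beta-\frac14\Big)\int_{\R^2}\Delta\xi\,\big(\1_\Sigma+(\log\Delta V)^\Sigma\big),\qquad
\Var(\xi):=\frac1{2\pi\beta}\int_{\R^2}|\nabla\xi^\Sigma|^2.
\]
\begin{description}
\item[Mesoscopic case] $\ell_N=N^{-\delta}$ with $\delta\in(0,\frac12)$, and the points $\bar x_N$ are such that the function $\xi_N:=\xi((\cdot-\bar x_N)/\ell_N)$ is supported in $\Sigma$.
\end{description}
In this case $\Fluct(\xi_N)$ converges in law to a centered Gaussian variable with variance $\frac1{2\pi\beta}\int|\nabla\xi|^2$.
\end{theo}

In the macroscopic cases we put $\xi_N=\xi$ and $\ell_N=1$. The first and third cases are called the \emph{interior cases}.

\subsection{Comments on the assumptions}
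\begin{itemize}
\item Theorem \ref{main} contains \cite[Theorem 1]{LS18}. There, $\xi$ is $C^{3,1}$ in the boundary case. In the mesoscopic case it is supported in $B(0,1)$, with $\bar x_N\in\Sigma$ at distance more than $4\ell_N$ from $\partial\Sigma$.
\item Condition \eqref{flux} is automatic when $\Sigma$ is connected, by Green's formula outside $\Sigma$.
\item The equality $\Sigma=\omega$ is part of the setting of \cite{LS18}, where it is presented as a consequence of (H2). We state it explicitly because $\omega$ may contain a curve away from $\Sigma$ even when (H2) holds. For $\beta=2$ the number of particles near such a curve has a non-Gaussian limit \cite{ACC,AC}, so the boundary case does require this equality.
\end{itemize}

\subsection{Additional results}
The proof gives a rate of convergence, and Theorem \ref{main} will be deduced from the following statement.

\begin{theo}[Convergence of the Laplace transform]\label{rate}
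In each of the three cases and for every $\tau_0>0$, there is $C$ such that, for $N$ large and $|\tau|\le\tau_0$,
\[
\Big|\log\E_{\PP_{N,\beta}}\big[e^{\tau\Fluct(\xi_N)}\big]-\tau\Mean(\xi_N)-\frac{\tau^2}2\Var(\xi_N)\Big|
\le C\frac{(\log N)^3}{(\ell_N\sqrt N)^{1/14}}.
\]
\end{theo}

\subsection{Motivation and existing literature}
For $\beta=2$ the gas is determinantal, and the theorem is due to Rider and Vir\'ag \cite{RV} and to Ameur, Hedenmalm and Makarov \cite{AHM11,AHM15}. The paper \cite{AHM15} follows Johansson's approach \cite{Joh}: one tilts the measure and integrates by parts, which gives the Ward identity. We do the same. In the plane this identity contains a quadratic term, the \emph{anisotropy}, which is a priori as large as the terms one wants to compute. Showing that it is negligible is the main difficulty for general $\beta$.

The proofs known to us do this through an expansion of the free energy to order $N$. In \cite{LS18} the expansion comes from the large deviation principles of \cite{LS17,Leb}, which use a screening construction, and the boundary case also relies on stability estimates for the obstacle problem \cite{SS}. Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY19} treat test functions in the bulk, with a rate of convergence, using the rigidity estimates of \cite{BBNY17} and a comparison with Yukawa gases. Serfaty \cite{Ser23}, see also \cite{SerLec}, uses the local laws of \cite{AS}. Her result extends to large microscopic scales and to temperatures depending on $N$, which we do not consider. None of these results is used below.

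Several of our ingredients have precedents. The bound on the conditional density in Proposition \ref{sup} is essentially Ameur's argument with weighted Lagrange polynomials \cite{Ame}; see also Thoma \cite{Tho25}. The passage to a uniform bound on the potential adapts a classical argument for Fekete points, see \cite{GS}. In the bulk, the exact leading order of the maximum of the potential is known by deeper methods \cite{LLZ,Pei}. Smeared charges and comparison with a transported electric field belong to the electric formalism of \cite{RS,LS18}, and the vector field of Lemma \ref{field} is, on $\Sigma$, a variant of the one in \cite{LS18}. Inequality \eqref{passive} expresses the passivity of Gibbs states \cite{PW}, and we prove it in the manner of Jarzynski \cite{Jar}. Rotating the contents of a ball is a device of Lieb and Lebowitz \cite{LL}, and random displacements of particles underlie Thoma's isotropic averaging \cite{Tho24}. To our knowledge, the rearrangement of Section \ref{sec:iso} and its use to control the anisotropy are new.

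\subsection{Outline of the proof and the paper}
Let $H$ be the electric potential generated by the particles, slightly smeared, and by the background $-N\mu_0$. In Section \ref{sec:prelim} we show that $\|H\|_\infty=O(\log N)$. Integration by parts turns this into local bounds on the energy and on the number of particles, everywhere in the plane.

The anisotropy is an integral of the stress tensor $T=2\nabla H\otimes\nabla H-|\nabla H|^2\mathrm{Id}$. In Section \ref{sec:iso} we show that the mean of $T$ on a small disc is negligible. The idea is that the map $(a,b)\mapsto(e^tb,e^{-t}a)$ preserves both area and an ellipse, while it differs from an isometry by a shear of size $t$. We apply it to the particles in the ellipse. Entropy is not lost, so the mean energy cannot decrease. On the other hand the energy changes by $-\frac t\pi\int T_{11}$ up to smaller terms. This bounds the mean of $\int T_{11}$ from above in every orthonormal frame, which is enough because $T$ is trace-free.

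Section \ref{sec:concl} inserts this estimate in the Ward identity. The vector field used there is built in Appendix \ref{app}. The measure $\mu_0$ is never perturbed.

\section{Preliminaries}\label{sec:prelim}
\subsection{The tilted measure and the electric potential}
From now on $N$ is large, $\ell=\ell_N$ and $|\tau|\le\tau_0$. Constants may depend on $\beta,V,\xi,\delta,\tau_0$, but not on $N$, $\tau$ or $\bar x_N$. Set
\[
\HN^\tau(X):=\HN(X)-\frac{2\tau}\beta\sum_i\xi_N(x_i).
\]
Let $p$ be the probability density proportional to $\exp(-\frac\beta2\HN^\tau)$, and let $\E_\tau$ be the corresponding expectation. Then
\begin{equation}\label{deriv}
\frac d{d\tau}\log\E_0\big[e^{\tau\Fluct(\xi_N)}\big]=\E_\tau\big[\Fluct(\xi_N)\big].
\end{equation}

We smear the charges at the scale $\eta:=N^{-4}$ and define
\[
\rho_i:=\delta_{x_i}^{(\eta)},\qquad\nu:=\sum_i\rho_i,\qquad f:=\nu-N\mu_0,\qquad H:=\g*f.
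\]
The function $f$ is bounded, has compact support and has integral zero. Hence $H\in C^1\cap W^{2,2}_{\rm loc}$, it is harmonic near infinity with $H=O(|x|^{-1})$ and $\nabla H=O(|x|^{-2})$, and
\[
-\Delta H=2\pi f,\qquad\int|\nabla H|^2=2\pi\D(f).
\]
We will use the mean value inequality in this form: if $\Delta u\le A$ on $B(x,s)$, with $A\geq0$, then the mean of $u$ over $B(x,s)$ is at most $u(x)+As^2$.

\subsection{A uniform bound on the potential}
\begin{prop}\label{sup}
Under the law $p$, the conditional density of each particle given the others is at most $CN$. Moreover, the random variable
\[
\Lambda:=1+\|H\|_{L^\infty(\R^2)}+N\max_i\zeta(x_i)
\]
satisfies $\E_\tau[\Lambda^s]\le C_s(\log N)^s$ for every $s\geq1$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Each particle nearly minimizes the potential of the others]
Let
\[
H_i:=\sum_{j\neq i}\g(\cdot-x_j)-N\g*\mu_0 .
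\]
This function is lower semicontinuous, superharmonic outside $\Sigma$, and tends to $+\infty$ at infinity. It therefore attains its global minimum $m_i$ at some $z\in\Sigma$.

The conditional density of $x_i$ is proportional to $\exp(-\beta(H_i+N\zeta)+\tau\xi_N)$, and $\tau\xi_N$ is bounded. Near $\Sigma$ we have $\Delta(H_i+N\zeta)\le\frac N2\Delta V\le CN$, so the mean of $H_i+N\zeta$ over $B(z,N^{-1/2})$ is at most $m_i+C$. By Jensen's inequality on this disc, the normalizing constant is at least $(CN)^{-1}e^{-\beta m_i}$. The conditional density is thus at most
\[
CN\exp\big(-\beta(H_i-m_i+N\zeta)\big)\le CN.
\]
Put $W:=\max_i\big(H_i(x_i)-m_i+N\zeta(x_i)\big)$. Since $H_i\geq m_i$, the same bound gives
\begin{equation}\label{W}
\E_\tau\big[e^{\beta W/2}\big]\le CN^2\int e^{-\beta N\zeta/2}\le CN^2.
\end{equation}
\end{step}

\begin{step}[The maximum principle]
The function $H$ is subharmonic outside the union of the closed discs $\overline{B(x_i,\eta)}$, superharmonic outside $\Sigma$, and harmonic at infinity, where it vanishes. So it attains its maximum at a point $y\in\overline{B(x_i,\eta)}$ for some $i$, and its minimum at a point $y'\in\Sigma$. Fix this $i$. Since $\Delta(\g*\mu_0)$ is bounded and $N\eta^2\le1$, we have, uniformly on $\R^2$,
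\[
H=\g*\rho_i+H_i*\delta_0^{(\eta)}+O(1).
\]

At $y$, the first term is at most $\log(1/\eta)+1$. For the second we use $H_i-m_i\geq0$, the inclusion $B(y,\eta)\subset B(x_i,2\eta)$, and $\Delta H_i\le CN$:
\[
\int(H_i-m_i)\,\delta_y^{(\eta)}\le4\int(H_i-m_i)\,\delta_{x_i}^{(2\eta)}\le4W+C.
\]
Hence $H(y)\le m_i+4W+C\log N$.

At $y'$, the second term is at least $m_i$. The first is at least $-\log(C+|x_i|)\geq-C(1+W)$, by the growth of $\zeta$. Since $H(y')\le0\le H(y)$, we obtain
\[
\|H\|_\infty\le H(y)-H(y')\le C(W+\log N).
\]
As $N\zeta(x_j)\le W$ for all $j$, it follows that $\Lambda\le C(W+\log N)$, and \eqref{W} concludes the proof.\qedhere
\end{step}
\end{proof}

\subsection{The potential controls the local energy}
If $\theta$ is smooth and constant near infinity, then
\begin{equation}\label{rigid}
\Big|\int\theta f\Big|=\frac1{2\pi}\Big|\int H\Delta\theta\Big|\le\Lambda\|\Delta\theta\|_{L^1}.
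\end{equation}

\begin{lem}\label{local}
Let $A$ be a Borel set that is bounded or has bounded complement, and let $A^+$ be its $2N^{-1/2}$-neighborhood. Then
\[
\int_A\big(|\nabla H|^2+|f|+\nu\big)\le C\Lambda^2N\big(|A^+\setminus A|+|A\cap\Sigma|\big)\le C\Lambda^2N|A^+|.
\]
\end{lem}

\begin{proof}
By mollifying an indicator function, choose a smooth $\theta$ with values in $[0,1]$, equal to $1$ on $A$ and to $0$ outside $A^+$, with $|\Delta\theta|\le CN\1_{A^+\setminus A}$. Both $|f|$ and $\nu$ are at most $f+2N\mu_0$. By \eqref{rigid}, their integrals against $\theta$ are at most $\Lambda\|\Delta\theta\|_{L^1}+2N\int\theta\,d\mu_0$. Next,
\[
\int\theta|\nabla H|^2=2\pi\int\theta Hf+\frac12\int H^2\Delta\theta\le2\pi\Lambda\int\theta|f|+\Lambda^2\|\Delta\theta\|_{L^1}.
\]
Finally, $\|\Delta\theta\|_{L^1}+N\int\theta\,d\mu_0\le CN(|A^+\setminus A|+|A\cap\Sigma|)$.
\end{proof}

The lemma also counts particles, since the number of particles in a set is at most the integral of $\nu$ over its $\eta$-neighborhood.

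\section{Random rearrangement and smallness of the anisotropy}\label{sec:iso}
\subsection{The stress on a small disc}
Recall that $T:=2\nabla H\otimes\nabla H-|\nabla H|^2\mathrm{Id}$. We fix a small shear $t$ and a radius $r$ by
\begin{equation}\label{scales}
t:=(\ell\sqrt N)^{-1/14},\qquad r:=t^8\ell,\qquad\text{so that}\qquad M:=Nr^2=t^{-12}.
\end{equation}
Note that $N^{-1/28}\le t\to0$. A disc of radius $r$ in the droplet typically holds of the order of $M$ particles.

\begin{prop}\label{iso}
If $B(z,2r)\subset\Sigma$, then
\[
\Big|\E_\tau\int_{B(z,r)}T\Big|\le CtM(\log N)^3.
\]
\end{prop}

\begin{proof}
\setcounter{step}{0}
Take any orthonormal coordinates $(a,b)$ centered at $z$, and let $B:=B(0,2r)$. In these coordinates $T_{11}=(\partial_aH)^2-(\partial_bH)^2$. Since $T$ is symmetric and trace-free, it suffices to bound $\E_\tau\int_{B(0,r)}T_{11}$ from above, uniformly in the choice of coordinates.

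\begin{step}[The rearrangement]
The linear map
\[
L(a,b):=(e^tb,e^{-t}a)
\]
is an involution that preserves area and the norm $|(a,b)|_t:=(e^{-t}a^2+e^tb^2)^{1/2}$. Let $w:=t^2r$, and note that $w\geq N^{-1/2}$. Choose a smooth function $\chi$ of $|x|_t$, with values in $[0,1]$, equal to $1$ for $|x|_t\le r$ and to $0$ for $|x|_t\geq r+w$, such that $|\nabla\chi|\le C/w$ and $|\Delta\chi|\le C/w^2$. Then $\chi\circ L=\chi$, and $\chi$ is supported in $B$.

Given $X$, we move the particles independently, in two stages. First, $x_i$ is replaced by a uniform point $x_i'$ of $B(x_i,\eta)$. Then we set $y_i=Lx_i'$ with probability $\chi(x_i')$, and $y_i=x_i'$ otherwise. The second stage acts on densities by
\[
K\sigma:=(1-\chi)\sigma+\chi\,(\sigma\circ L),
\]
so $y_i$ has density $K\rho_i$ given $X$. Write $X'=(x_i')_i$ and $Y=(y_i)_i$, and let $\E_\tau$ include this extra randomness.

Both stages preserve Lebesgue measure, the second because $K1=1$. Therefore
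\[
\E_\tau\Big[\frac{p(Y)}{p(X)}\Big]=\int\E[p(Y)\mid X]\,dX=\int p=1.
\]
Let $\G$ be the event $\{\Lambda\le N\}$. The inequality $\log s\le s$, applied to $s=p(Y)/p(X)$, gives
\begin{equation}\label{passive}
\E_\tau\big[\1_\G\,(\HN^\tau(Y)-\HN^\tau(X))\big]\geq-\frac2\beta.
\end{equation}
\end{step}

\begin{step}[Reduction to the electric energy]
Let $f':=K\nu-N\mu_0$. We claim that, on $\G$,
\begin{equation}\label{reduce}
\E\big[\HN^\tau(Y)-\HN^\tau(X)\mid X\big]\le\D(f')-\D(f)+C\Lambda^2t^2M\log N.
\end{equation}

By Lemma \ref{local}, at most $C\Lambda^2M$ particles move in the second stage, each by at most $4r$. So $\sum_i\xi_N(x_i)$ changes by at most $C\ell^{-1}(N\eta+r\Lambda^2M)\le C\Lambda^2t^2M$.

On $\G$ the particles lie in the fixed compact set $\{\zeta\le1\}$, near which $\Delta V$ is bounded. Since $\g$ is superharmonic, the mean value inequality gives $\E[\HN(X')\mid X]\le\HN(X)+CN^2\eta^2$.

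It remains to compare $X'$ and $Y$. By \eqref{equil}, the mean of $\HN$ at independent points with densities $\sigma_i$ is
\[
\sum_{i\neq j}\D(\sigma_i,\sigma_j)+N\sum_i\int V\sigma_i
=\D\Big(\sum_i\sigma_i-N\mu_0\Big)-\sum_i\D(\sigma_i)+2N\sum_i\int\zeta\sigma_i+\text{const},
\]
where the constant does not depend on the $\sigma_i$. The densities $\rho_i$ and $K\rho_i$ differ only in $B$, where $\zeta=0$. Hence
\[
\E\big[\HN(Y)-\HN(X')\mid X\big]=\D(f')-\D(f)+\sum_i\big(\D(\rho_i)-\D(K\rho_i)\big).
\]
The terms of the last sum are of three kinds.
\begin{itemize}
\item If $\chi=0$ on $B(x_i,\eta)$, the term vanishes.
\item If $\chi=1$ on $B(x_i,\eta)$, then $K\rho_i=\rho_i\circ L$, and the term is the mean of $\log|L\vec u|$ over unit vectors $\vec u$. By Jensen's inequality it is at most $\frac12\log\cosh2t\le t^2$. There are at most $C\Lambda^2M$ such indices.
\item Otherwise $x_i$ is within $\eta$ of the layer $\{r\le|x|_t\le r+w\}$. By Lemma \ref{local} there are at most $C\Lambda^2Nrw=C\Lambda^2t^2M$ such indices. Each term is at most $C\log N$, because $\D(\rho_i)\le C\log N$ and $\D(K\rho_i)\geq0$; the latter holds as the support of $K\rho_i$ has diameter less than $1$.
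\end{itemize}
This proves \eqref{reduce}.
\end{step}

\begin{step}[A test field]
We claim that
\begin{equation}\label{energy}
\D(f')-\D(f)\le-\frac t\pi\int_{B(0,r)}T_{11}+C\Lambda^2t^2M.
\end{equation}
If $E\in L^2$ satisfies $-\dv E=2\pi f'$, then $\nabla(\g*f')$ is the orthogonal projection of $E$ onto gradients, so $2\pi\D(f')\le\int|E|^2$. We construct such an $E$.

For a vector field $F$, let $F^L(x):=LF(Lx)$, so that $\dv F^L=(\dv F)\circ L$. Take $F:=\chi\nabla H-H\nabla\chi$, which satisfies $2\pi\chi f=-\dv F-H\Delta\chi$. Since
\[
f'=f-\chi f+(\chi f)\circ L+N(K\mu_0-\mu_0),
\]
we find that
\[
2\pi f'=-\dv(\nabla H-F+F^L)+q,\qquad
q:=H\Delta\chi-(H\Delta\chi)\circ L+2\pi N(K\mu_0-\mu_0).
\]
The function $q$ is supported in $B$ and has integral zero. Since $\mu_0$ is Lipschitz on $B$, and since \eqref{scales} gives $Nr\le Nt^8=w^{-2}$,
\[
|q|\le C(\Lambda w^{-2}+Nr)\le C\Lambda w^{-2}.
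\]
Solve $-\Delta u=q$ in $B$ with zero Neumann data, and put $G_0:=\1_B\nabla u$. Then $-\dv G_0=q$ in $\R^2$, and the Poincar\'e inequality gives $\|G_0\|_{L^2}\le Cr\|q\|_{L^2}\le C\Lambda r^2/w^2$. We may therefore take $E=U+G$, where
\[
U:=(1-\chi)\nabla H+\chi\,(\nabla H)^L,\qquad G:=H\nabla\chi-(H\nabla\chi)^L+G_0.
\]
The field $G$ vanishes outside $B$, and
\[
\|G\|_{L^2}\le C\Lambda\frac{r^2}{w^2}=C\Lambda t^2\sqrt M.
\]
Lemma \ref{local} gives $\|U\|_{L^2(B)}\le C\|\nabla H\|_{L^2(B)}\le C\Lambda\sqrt M$. By convexity, $|U|^2\le(1-\chi)|\nabla H|^2+\chi|(\nabla H)^L|^2$. After the change of variables $x\mapsto Lx$ in the last term, we obtain
\[
2\pi\big(\D(f')-\D(f)\big)\le\int\chi\,\big(|L\nabla H|^2-|\nabla H|^2\big)+C\Lambda^2t^2M.
\]
Now $|L\nabla H|^2-|\nabla H|^2=-2tT_{11}+O(t^2|\nabla H|^2)$. Moreover, $\chi=\1_{B(0,r)}$ outside an annulus of width $Ctr$, on which $\int|\nabla H|^2\le C\Lambda^2tM$ by Lemma \ref{local}. This proves \eqref{energy}.
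\end{step}

\begin{step}[Conclusion]
Combining \eqref{passive}, \eqref{reduce}, \eqref{energy} and Proposition \ref{sup}, we get
\[
\frac t\pi\,\E_\tau\Big[\1_\G\int_{B(0,r)}T_{11}\Big]\le\frac2\beta+Ct^2M(\log N)^3,
\]
and $t^2M\geq1$. By Lemma \ref{local}, the complement of $\G$ contributes at most
\[
CM\,\E_\tau[\Lambda^2\1_{\Lambda>N}]\le CM\,\E_\tau[\Lambda^3]/N\le CtM(\log N)^3
\]
to $\E_\tau\int_{B(0,r)}T_{11}$.\qedhere
\end{step}
\end{proof}

\subsection{Averaging over discs}
\begin{defi}
A function $\psi$, which may depend on $N$, is \emph{admissible} if it is supported in a disc of radius $C\ell$, satisfies $|\psi|\le C\ell^{-2}$ and $[\psi]_{1/2}\le C\ell^{-5/2}$, and, in the interior cases, vanishes outside $\Sigma$.
\end{defi}

\begin{coro}[The anisotropy is small]\label{avg}
If $\psi$ is admissible, then
\[
\Big|\E_\tau\int\psi f\Big|+\Big|\E_\tau\int\psi\,T\Big|\le CNt(\log N)^3.
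\]
\end{coro}

\begin{proof}
We have $\|\psi\|_{L^1}\le C$, and $\psi$ varies by at most $C\ell^{-2}(r/\ell)^{1/2}\le C\ell^{-2}t$ over distances up to $2r$. Let $\varphi$ be a probability density on $B(0,r)$. By Lemma \ref{local}, applied to a disc of radius $C\ell$, replacing $\psi$ by $\psi*\varphi$ changes each of the two integrals by at most $C\Lambda^2Nt$.

For the first integral, take $\varphi$ smooth with $\|\Delta\varphi\|_{L^1}\le Cr^{-2}$. Then \eqref{rigid} gives $|\int(\psi*\varphi)f|\le C\Lambda r^{-2}\le C\Lambda Nt$.

For the second, take $\varphi=\delta_0^{(r)}$, so that
\[
\int(\psi*\varphi)\,T=\int\psi(z)\Big(\frac1{\pi r^2}\int_{B(z,r)}T\Big)dz.
\]
By Proposition \ref{iso}, the points $z$ with $B(z,2r)\subset\Sigma$ contribute $O(Nt(\log N)^3)$ to the expectation. The other points contribute at most $C\Lambda^2Nt$ to the integral, as we now check.

In the interior cases, such a point is within $2r$ of a zero of $\psi$, so $|\psi(z)|\le C\ell^{-2}t$. The inner mean is at most $C\Lambda^2N$ by Lemma \ref{local}, and the support of $\psi$ has area at most $C\ell^2$.

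In the boundary case, $\ell=1$ and the discs $B(z,r)$ lie in $A:=\{x:\dist(x,\R^2\setminus\Sigma)\le3r\}$. The contribution is at most $C\int_A|\nabla H|^2$. By (H3), $|A^+\setminus A|+|A\cap\Sigma|\le Cr$, so Lemma \ref{local} bounds it by $C\Lambda^2Nr\le C\Lambda^2Nt$.
\end{proof}

\section{The Ward identity and conclusion}\label{sec:concl}
\subsection{Choice of the vector field}
The next lemma is deterministic and is proved in Appendix \ref{app}.

\begin{lem}\label{field}
There is a vector field $v\in C_c^{1,1/2}(\R^2)$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|v|\le C/\ell$, and $v\cdot\nabla\xi_N$ and the entries of $Dv$ are admissible.
\item For every bounded continuous $\varphi$ with $\nabla\varphi\in L^2(\R^2)$,
\[
2\pi\int v\cdot\nabla\varphi\,d\mu_0=\int\nabla\xi_N^\Sigma\cdot\nabla\varphi.
\]
\item The remainder $\Rem:=\xi_N-\xi_N^\Sigma-v\cdot\nabla\zeta$ is zero in the interior cases. In the boundary case it is Lipschitz and $|\Rem|\le C\zeta^{3/4}$.
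\item $\big(\frac1\beta-\frac14\big)\int\dv v\,d\mu_0=\Mean(\xi_N)$ and $\frac1\beta\int v\cdot\nabla\xi_N\,d\mu_0=\Var(\xi_N)$.
\end{enumerate}
\end{lem}

\subsection{The Ward identity}
\begin{prop}\label{ward}
Let $\psi:=\big(\frac1\beta-\frac14\big)\dv v+\frac\tau\beta\,v\cdot\nabla\xi_N$. Then
\[
\E_\tau\int(\xi_N-\Rem)f=\frac1N\,\E_\tau\Big[\int\psi\,\nu-\frac1{4\pi}\int Dv:T\Big]+O(N^{-3/4}),
\]
where $Dv:T=\sum_{j,k}\partial_jv_k\,T_{jk}$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Integration by parts]
Let $k(x,y):=(v(x)-v(y))\cdot\nabla\g(x-y)$. The density $p$ is locally $W^{1,1}$ in each variable, and $\E_\tau|x_i-x_j|^{-1}\le CN$ by Proposition \ref{sup}. So the identity $\sum_i\int\dv_{x_i}(v(x_i)p)\,dX=0$ is valid, and it reads
\begin{equation}\label{ibp}
\E_\tau\Big[\sum_i\Big(\dv v+\tau\,v\cdot\nabla\xi_N-\frac{\beta N}2\,v\cdot\nabla V\Big)(x_i)-\frac\beta2\sum_{i\neq j}k(x_i,x_j)\Big]=0.
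\end{equation}
\end{step}

\begin{step}[Smearing the charges]
Recall that $\eta=N^{-4}$ and $\ell\geq N^{-1/2}$. Replacing the first sum in \eqref{ibp} by an integral against $\nu$ costs at most $C(N\ell^{-5/2}\eta^{1/2}+N^2\ell^{-2}\eta)\le CN^{1/4}$.

We have $|k|\le C\ell^{-2}$ and $|\nabla k|\le C\ell^{-2}/|x-y|$. Using the first bound when $|x_i-x_j|\le4\eta$ and the second otherwise, we get for $i\neq j$
\[
\Big|\iint k\,\rho_i\rho_j-k(x_i,x_j)\Big|\le\frac{C\ell^{-2}\eta}{|x_i-x_j|}.
\]
The sum of these errors has expectation at most $CN^3\ell^{-2}\eta\le C$.

For $x,y\in B(x_i,\eta)$ and $\vec u:=(x-y)/|x-y|$, we have $k(x,y)=-\vec u\cdot Dv(x_i)\vec u+O(\ell^{-5/2}\eta^{1/2})$. Under $\rho_i\otimes\rho_i$ the direction $\vec u$ is uniform, so
\[
\iint k\,\rho_i\rho_i=-\frac12\int(\dv v)\,\rho_i+O(\ell^{-5/2}\eta^{1/2}).
\]
Thus $\sum_{i\neq j}k(x_i,x_j)$ may be replaced by $\iint k\,\nu\nu+\frac12\int(\dv v)\,\nu$, with an error $O(N^{1/4})$ in expectation. Finally, $\iint k\,\nu\nu=2\int v\cdot\nabla(\g*\nu)\,\nu$, and $\g*\nu+\frac N2V=H+N\zeta+Nc_0$. After division by $\beta$, \eqref{ibp} becomes
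\begin{equation}\label{smeared}
\E_\tau\int v\cdot(\nabla H+N\nabla\zeta)\,\nu=\E_\tau\int\psi\,\nu+O(N^{1/4}).
\end{equation}
\end{step}

\begin{step}[Splitting]
Write $\nu=f+N\mu_0$ in the left-hand side of \eqref{smeared}. Since $\dv T=2\Delta H\,\nabla H=-4\pi f\,\nabla H$,
\[
\int(v\cdot\nabla H)f=\frac1{4\pi}\int Dv:T.
\]
By Lemma \ref{field}(ii) with $\varphi=H$,
\[
\int v\cdot\nabla H\,d\mu_0=\frac1{2\pi}\int\nabla\xi_N^\Sigma\cdot\nabla H=\int\xi_N^\Sigma f.
\]
As $\nabla\zeta=0$ on $\Sigma$, it follows that
\[
\int v\cdot(\nabla H+N\nabla\zeta)\,\nu=\frac1{4\pi}\int Dv:T+N\int(\xi_N^\Sigma+v\cdot\nabla\zeta)f.
\]
We insert this in \eqref{smeared} and divide by $N$.\qedhere
\end{step}
\end{proof}

\subsection{Conclusion: proof of Theorems \ref{main} and \ref{rate}}
The function $\psi$ and the entries of $Dv$ are admissible. By Corollary \ref{avg} and Lemma \ref{field}(iv), the right-hand side in Proposition \ref{ward} equals
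\[
\int\psi\,d\mu_0+O(t(\log N)^3)=\Mean(\xi_N)+\tau\Var(\xi_N)+O(t(\log N)^3).
\]
On the left-hand side, $\xi_N-\Rem$ has Lipschitz constant at most $C/\ell$, and $\Rem$ vanishes on $\Sigma$. Therefore
\[
\int(\xi_N-\Rem)f=\Fluct(\xi_N)-\sum_i\Rem(x_i)+O(N\eta/\ell).
\]
The sum is zero in the interior cases. In the boundary case, Lemma \ref{local}, applied to the $\eta$-neighborhood of $\R^2\setminus\Sigma$, shows that at most $C\Lambda^2\sqrt N$ particles lie outside $\Sigma$. Each of them satisfies $\zeta(x_i)\le\Lambda/N$, so
\[
\sum_i|\Rem(x_i)|\le C\Lambda^2\sqrt N\,(\Lambda/N)^{3/4}\le C\Lambda^3N^{-1/4}\le C\Lambda^3t.
\]
By Proposition \ref{sup} we conclude that, uniformly for $|\tau|\le\tau_0$,
\[
\E_\tau\big[\Fluct(\xi_N)\big]=\Mean(\xi_N)+\tau\Var(\xi_N)+O(t(\log N)^3).
\]
Integrating \eqref{deriv} from $0$ to $\tau$ proves Theorem \ref{rate}.

In all three cases $t(\log N)^3\to0$. In the mesoscopic case, $\Var(\xi_N)=\frac1{2\pi\beta}\int|\nabla\xi|^2$ by scaling, and $\Mean(\xi_N)=O(\ell)$ by \eqref{meanint} below. So the Laplace transform of $\Fluct(\xi_N)$ converges on $\R$ to that of the announced Gaussian law. This implies convergence in law and proves Theorem \ref{main}.\qed

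\appendix
\section{Proof of Lemma \ref{field}}\label{app}
By (H1) and (H2), $\lambda:=\log\Delta V$ and $1/\Delta V$ are $C^{1,1}$ near $\Sigma$.

\subsection{The interior cases}
Here $\xi_N^\Sigma=\xi_N$. Set $v:=2\nabla\xi_N/\Delta V$ on $\Sigma$ and $v:=0$ elsewhere. This field is $C^{1,1}$, and (i) follows by scaling. Since $2\pi\mu_0v=\nabla\xi_N$, we get (ii) and the second identity in (iv). Since $v=0$ outside $\Sigma$ and $\nabla\zeta=0$ on $\Sigma$, we get (iii). Finally,
\begin{equation}\label{meanint}
\int\dv v\,d\mu_0=\frac1{4\pi}\int\Delta V\dv v=-\frac1{2\pi}\int\nabla\xi_N\cdot\nabla\lambda=\frac1{2\pi}\int\lambda\,\Delta\xi_N.
\end{equation}
This is the first identity in (iv), because $\Delta\xi_N$ vanishes outside $\Sigma$ and has integral zero. The third expression in \eqref{meanint} is $O(\ell)$.

\subsection{The boundary case}
We use three standard facts about an open set $\Omega$ with compact boundary of class $C^{2,1/2}$.
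\begin{enumerate}[label=(\alph*)]
\item If $u\in C^2(\Omega)$ is continuous on $\overline\Omega$, has $C^{2,1/2}$ boundary values, and $\Delta u$ is $C^{0,1/2}$ up to the boundary, then $u$ is $C^{2,1/2}$ up to the boundary \cite[Lemma 6.18]{GT}.
\item If $\Omega$ is bounded and connected, every function in $C^{1,1/2}(\partial\Omega)$ with integral zero is the normal derivative of a harmonic function in $C^{2,1/2}(\overline\Omega)$ \cite{Nar}.
\item If $\Omega$ is bounded, every function in $C^{1,1/2}(\overline\Omega)$ has an extension in $C_c^{1,1/2}(\R^2)$ \cite[Lemma 6.37]{GT}.
\end{enumerate}

\setcounter{step}{0}
\begin{step}[Construction]
By (a), both $\xi^\Sigma$ and $\zeta$ are $C^{2,1/2}$ up to $\partial\Sigma$ from outside, where $\Delta\zeta=\frac12\Delta V$. By (b) and \eqref{flux}, there is $u\in C^{2,1/2}(\Sigma)$, harmonic in the interior of $\Sigma$, with $\partial_nu=\partial_n\xi^\Sigma$ on $\partial\Sigma$. Define
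\[
v:=\frac{2}{\Delta V}\nabla(\xi-u)\quad\text{on }\Sigma,
\]
and extend $v$ by (c). Property (i) holds because $\ell=1$. We apply Green's formula inside and then outside $\Sigma$, using $\nabla\xi^\Sigma=O(|x|^{-2})$ at infinity:
\[
2\pi\int v\cdot\nabla\varphi\,d\mu_0=\int_\Sigma\nabla\xi\cdot\nabla\varphi-\int_{\partial\Sigma}\varphi\,\partial_n\xi^\Sigma=\int_{\R^2}\nabla\xi^\Sigma\cdot\nabla\varphi.
\]
This is (ii).
\end{step}

\begin{step}[The remainder]
Since $\nabla\zeta=0$ on $\partial\Sigma$, the Hessian of $\zeta$ there, taken from outside, is $\frac12\Delta V\,\vec n\otimes\vec n$. Together with (H2), the equality $\Sigma=\omega$ and the growth of $\zeta$, this gives $\zeta\geq c\min(\dist(\cdot,\Sigma)^2,1)$ for some $c>0$.

The function $\Rem$ is bounded and Lipschitz, vanishes on $\Sigma$, and is $C^{1,1/2}$ up to $\partial\Sigma$ from outside. Its outer normal derivative is
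\[
\partial_n\Rem=\partial_n\xi-\partial_n\xi^\Sigma-\tfrac12\Delta V\,v\cdot\vec n=0.
\]
Hence $|\Rem|\le C\min(\dist(\cdot,\Sigma)^{3/2},1)\le C\zeta^{3/4}$, which is (iii).
\end{step}

\begin{step}[The mean and the variance]
The functions $\xi^\Sigma$ and $\lambda^\Sigma$ have finite Dirichlet energy and are harmonic outside $\Sigma$, while $\xi-\xi^\Sigma$ vanishes on $\Sigma$. So $\nabla(\xi-\xi^\Sigma)$ is orthogonal in $L^2$ to both $\nabla\xi^\Sigma$ and $\nabla\lambda^\Sigma$. Taking $\varphi=\xi$ and then $\varphi=\lambda^\Sigma$ in (ii), we obtain
\[
2\pi\int v\cdot\nabla\xi\,d\mu_0=\int|\nabla\xi^\Sigma|^2,\qquad
2\pi\int v\cdot\nabla\lambda\,d\mu_0=\int\nabla\xi\cdot\nabla\lambda^\Sigma=-\int\lambda^\Sigma\Delta\xi.
\]
The first identity gives the variance. Inside $\Sigma$, the relation $\dv(2\pi\mu_0v)=\Delta\xi$ reads
\[
2\pi\mu_0\dv v=\Delta\xi-2\pi\mu_0\,v\cdot\nabla\lambda.
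\]
Integrating over $\Sigma$ and using the second identity gives $2\pi\int\dv v\,d\mu_0=\int\Delta\xi\,(\1_\Sigma+\lambda^\Sigma)$. This completes the proof of (iv).\qed
\end{step}

\end{document}
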